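\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{\textbf{Compact fiberings of the real Grassmannian $G(k,n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which real Grassmannians $G(k,n)$, $2\le k\le n-k$, are total spaces of fibrations whose base and fibre are connected, noncontractible finite complexes. This happens exactly when $k(n-k)$ is odd or $(k,n)$ is one of $(2,4)$, $(2,7)$, $(2,8)$, $(3,7)$.
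\end{abstract}

\section{Introduction}

A basic question about a closed manifold is whether it can be fibred over something smaller. In this paper a \emph{compact fibering} of a closed connected manifold $M$ is a Hurewicz fibration $F\to E\to B$ in which $E\simeq M$ and both $F$ and $B$ are homotopy equivalent to finite connected CW complexes. It is \emph{trivial} if $F$ or $B$ is contractible, and $M$ is \emph{connectedwise prime} if all its compact fiberings are trivial.

In 1962, Browder (\cite{Bro}) showed that the fibre of a nontrivial compact fibering of a sphere has the homotopy type of $S^1$, $S^3$ or $S^7$. In 1977, Casson and Gottlieb (\cite{C-G}) used the transfer to prove that the even-dimensional real, complex and quaternionic projective spaces have no nontrivial compact fiberings. In 1981, Schultz (\cite{Sch}) began a systematic study of homogeneous spaces with nonzero Euler characteristic. He combined the transfer with rational homotopy theory and Steenrod operations, and obtained nonfibering theorems for Grassmannians of $2$-planes. The real case of the problem that he raised for Grassmannians reads as follows.

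\begin{problem}\label{prob}
For which $k$ and $n$ is the Grassmannian $G(k,n)$ of $k$-planes in $\R^n$ connectedwise prime?
\end{problem}

As far as we know, the earlier nonfibering results for $G(k,n)$ are confined to small $k$. One difficulty is that, for every odd $n$, rational cohomology allows a fibering with fibre an even-dimensional real projective space. Such a fibering does occur: $G(2,7)$ is an $\R P^2$-bundle over $G_2/SO(4)$.

We solve Problem \ref{prob} for all $2\le k\le n-k$.

\begin{theorem}\label{main}
Let $2\le k\le n-k$. The real Grassmannian $G(k,n)$ is connectedwise prime if and only if $k(n-k)$ is even and
\[(k,n)\notin\{(2,4),\ (2,7),\ (2,8),\ (3,7)\}.\]
\end{theorem}

The fiberings for odd $k(n-k)$ and for the first three exceptional pairs are classical. The fourth is obtained by localization at the prime $2$.

\begin{theorem}\label{exotic}
There is a retraction of $G(3,7)$ onto the submanifold $G_2/SO(4)$ of associative $3$-planes whose homotopy fibre is homotopy equivalent to $\R P^4$.
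\end{theorem}

A submersion between closed connected manifolds is a bundle with connected fibres followed by a finite covering. So Theorem \ref{main} has the following consequence.

\begin{corollary}
If $4\le k\le n-k$ and $k(n-k)$ is even, then every submersion of $G(k,n)$ onto a manifold of positive dimension is a covering map.
\end{corollary}

The reduction to subalgebras of the cohomology ring, and the use of the transfer with Steenrod operations, follow \cite{C-G,Sch}. For $k=2$ our results overlap with those of \cite{Sch}. The two main steps for general $k$ are a classification of the possible subalgebras (Section \ref{rat}) and an obstruction in twisted $K$-theory (Section \ref{even}).

\section{Preliminaries}

Until Section \ref{ex} we assume that $2\le k\le n-k$, $n\ge5$ and $k(n-k)$ is even. We write $G=G(k,n)$, and a tilde denotes a universal cover.

\subsection{Cohomology of the Grassmannian}

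Let $m=\lfloor n/2\rfloor=a+b$, where the two tautological bundles $U,V$ on $G$ have ranks $2a$ and $2b$ or $2b+1$. If $n$ is even we take $a\le b$. Put
\[T=\Q[x_1,\dots,x_m]^{S_a\times S_b},\qquad q_j=\tfrac1j(x_1^j+\dots+x_m^j),\qquad P=T/(q_1,\dots,q_m).\]
We give $x_i$ degree $1$, which corresponds to cohomological degree $4$. Let $e_j,h_j,p_j$ be the elementary, complete and power sum symmetric functions of $x_1,\dots,x_a$, and let $\bar e_j$ be the elementary symmetric functions of the other variables. The ideal $(q_1,\dots,q_j)$ is also generated by the first $j$ elementary symmetric functions of all the variables.

The ring $P$ is the ring of symmetric functions modulo $e_j$ $(j>a)$ and $h_j$ $(j>b)$, and $\bar e_j=(-1)^jh_j$ in $P$. If $a\le b$, it agrees with $\Q[e_1,\dots,e_a]$ in degrees $\le b$, and symmetrically if $b\le a$.

By \cite{Bor}, the ring $R=H^*(\wt G;\Q)$ is
\[R=T[\xi]/(q_1,\dots,q_m)\quad(n\text{ odd}),\qquad R=T[\xi,\eta]/(q_1,\dots,q_{m-1},\xi\eta)\quad(n\text{ even}).\]
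Here $e_j,\bar e_j$ are the Pontryagin classes of $U,V$, and $\xi,\eta$ are their Euler classes, with $\xi^2=e_a$ and $\eta^2=\bar e_b$. Both $T[\xi]$ and $T[\xi,\eta]$ are polynomial rings in $m$ variables. The covering involution $\iota$ changes the signs of $\xi$ and $\eta$, and $R^\iota=P$. In particular $\chi(G)\ne0$. The cohomology of $\wt G$ with coefficients in $\Z[1/2]$ is torsion free and is generated by the same classes.

\subsection{Compact fiberings}

We call a graded subalgebra $A$ of a graded algebra \emph{admissible} if the larger algebra is a free $A$-module.

\begin{lemma}\label{top}
Let $F\to G\xrightarrow{\pi}B$ be a compact fibering. Then $\wt F\to\wt G\to\wt B$ is a fibration of finite Poincar\'e complexes, and $A=H^*(\wt B;\Q)$ is an $\iota$-stable admissible subalgebra of $R$ with $R/A_+R=H^*(\wt F;\Q)$. If $A\subset P$, then $\pi_1B=0$ and $\pi_1F=\Z/2$. Otherwise $\pi_1B=\Z/2$ and $\pi_1F=0$. If $A=\Q$ or $A=R$, the fibering is trivial.
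\end{lemma}

\begin{proof}
We have $\chi(F)\chi(B)=\chi(G)\neq0$. By Gottlieb's theorem (\cite{Got1}), the map $\pi_2B\to\pi_1F$ is zero. So one of $\pi_1F,\pi_1B$ is $\Z/2$, the other is trivial, and the universal covers form a fibration. Its base and fibre are Poincar\'e complexes by \cite{Got2}.

The rational Gottlieb groups of $\wt F$ have finite total dimension, and $\wt G$ is rationally elliptic. Hence $\wt F$ and $\wt B$ are rationally elliptic. Their Euler characteristics are nonzero, so their rational cohomology is even (\cite[\S28, \S32]{FHT}). The Serre spectral sequence therefore collapses, which gives the assertions on $A$ and $R/A_+R$.

If $\pi_1B=0$, then $\iota$ fixes $A$. If $\pi_1B=\Z/2$, then $\dim A=2\chi(B)=2\dim A^\iota$. Finally, a rationally acyclic simply connected Poincar\'e complex is contractible, and it cannot doubly cover a finite complex.
\end{proof}

A fibration $\pi$ with finite fibre $F$ has a transfer $\tau$ (\cite{B-G}, and \cite{Cla} for an infinite base). It is induced by a stable map, and in a multiplicative cohomology theory it is linear over the cohomology of the base. The element $\tau(1)$ restricts to $\chi(F)$ at a point.

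\subsection{Two algebraic lemmas}

\begin{lemma}\label{ci}
Let $S$ be a positively graded polynomial ring over $\Q$ in $m$ variables, with maximal ideal $\mm$. Let $I$ be generated by a homogeneous system of parameters, and let $A\subset S/I$ be admissible. Let $z_1,\dots,z_l\in S$ lift a minimal set of homogeneous generators of $A$. Then
\[A=\Q[Z_1,\dots,Z_l]/(g_1,\dots,g_l),\qquad g_i\in(Z)^2,\]
and the $g_i(z)$ are linearly independent in $I/\mm I$. If homogeneous elements $f_1,\dots,f_{m-l}$ complete them to a basis, then $(z,f)$ is a system of parameters, so $S$ is free over $\Q[z,f]$.
\end{lemma}

\begin{proof}
Put $J=(z)+I$. By Avramov's theorem (\cite{Avr}), the source and the fibre of a flat local homomorphism to a complete intersection are complete intersections. So $A$ has $l$ relations and $J$ has $m$ generators. By freeness, the kernel of $A\otimes S\to S/I$ reduces to $J$ modulo $A_+$, so it also has $m$ generators.

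Thus the kernel $I'$ of $S[Z]\to S/I$, which has height $m+l$, is minimally generated by the $g_i(Z)$ and $m$ further elements. Since $g_i(Z)-g_i(z)\in(\mm,Z)I'$, the $g_i(z)$ are independent modulo $\mm I$. The last assertion follows from $(z,f)\supset I$.
\end{proof}

\begin{lemma}\label{smooth}
For $j<m$, the scheme $\mathcal V_j=\operatorname{Spec}T/(q_1,\dots,q_j)$ is smooth of dimension $m-j$ away from the origin. In particular, the curve $\mathcal V_{m-1}$ is reduced.
\end{lemma}

\begin{proof}
A complex point of $\operatorname{Spec}T$ is a pair $(\Phi,\Psi)$ of monic polynomials of degrees $a,b$. The scheme $\mathcal V_j$ is the inverse image under multiplication of $\{x^m+\rho:\deg\rho<m-j\}$. The image of the differential of multiplication consists of the multiples of $\gcd(\Phi,\Psi)$ of degree $<m$. Away from the origin $\rho\ne0$, and the gcd divides $m\rho-x\rho'\neq0$. So it has degree $<m-j$, which gives transversality.
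\end{proof}

\section{Rational cohomology of the base}\label{rat}

\subsection{Admissible subalgebras of $P$}

\begin{proposition}\label{P}
If $a,b\ge2$, the only admissible subalgebras of $P$ are $\Q$ and $P$.
\end{proposition}

\begin{proof}
We may assume $a\le b$. Let $A\ne\Q$ be admissible, and use Lemma \ref{ci} with $S=T$ and $I=(q_1,\dots,q_m)$. Put $J=(z)+I$ and $\bar P=T/J$.

\medskip\noindent\textbf{Step 1: the degrees of the relations.}
The $g_i$ have distinct degrees, all at most $m$. Let $j$ be the least one. Then $\mathcal V_j$ is cut out in $\mathcal V_{j-1}$ by an element of $(z)^2$. So it is singular along $\mathcal V_{j-1}\cap\{z=0\}$, which has dimension at least $m-j+1-l$. By Lemma \ref{smooth}, the degrees are exactly $m-l+1,\dots,m$.

We now index the relations by their degrees, and normalize them so that $g_j(z)\equiv q_j$ modulo $\mm I$. Since $q_j\notin\mm^2$ for $j\le b$, we have $l\le a$.

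\medskip\noindent\textbf{Step 2: derivations.}
The derivations $D_i=\sum_s x_s^{i+1}\partial/\partial x_s$, $i\ge0$, act on $T$ and $P$, and $D_0$ is multiplication by the degree. We claim that every homogeneous derivation $\theta$ of $A$ of degree $\le0$ is a constant multiple of $D_0$.

Let $C$ be the curve in $\operatorname{Spec}\Q[Z]$ defined by the $g_j$ with $j<m$. It is reduced, because $\mathcal V_{m-1}$ is faithfully flat over it. For degree reasons, $\theta$ lifts to a derivation of $\mathcal O(C)$ with $\theta g_m=cg_m$, $c\in\Q$. Then $\theta-\frac cmD_0$ kills $g_m$, which is nonconstant on every component of $C$. So this derivation is zero, proving the claim.

If $\{r_\alpha\}$ is a homogeneous $A$-basis of $P$, we can write
\begin{equation}\label{exp}
D_i|_A=\sum_\alpha r_\alpha\theta_{i\alpha},
\end{equation}
where $\theta_{i\alpha}$ is a derivation of $A$ of degree $i-\deg r_\alpha$. If $p_1\in A$, no $r_\alpha$ has degree $1$, so $D_1A\subset A$. Since $D_1p_j=jp_{j+1}$, this gives $A=P$.

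From now on suppose that $A^1=0$; we shall reach a contradiction. By \eqref{exp}, there is $y=\gamma p_1$, $\gamma\in\Q$, such that
\[\delta=D_1-yD_0\quad\text{preserves }A.\]
Also the $D_i$ preserve $J$. So they act on $\bar P$ and on the free $\bar P$-module $I/JI$, which has basis $q_1,\dots,q_m$. In this module $D_iq_j=(i+j)q_{i+j}$, and $q_j=0$ for $j>m$ by Newton's identities.

Lift the $\theta_{i\alpha}$ to $\Q[Z]$, where they preserve the ideal $(g)$. The partial derivatives of $g_j$ lie in $(Z)$. So \eqref{exp} and the chain rule give the following identities in $I/JI$:
\begin{equation}\label{g}
\begin{gathered}
D_1g_j=jyg_j+c_jg_{j+1},\qquad D_2g_m=mrg_m,\\
D_2g_{m-1}=(m-1)rg_{m-1}+cp_1g_m\quad(\text{if }l\ge2).
\end{gathered}
\end{equation}
Here $g_{m+1}=0$, $r\in\bar P^2$ and $c_j,c\in\Q$.

\medskip\noindent\textbf{Step 3: $\gamma\ne0$.}
Suppose $\gamma=0$. We show by descending induction that $g_j=q_j$ in $I/JI$. Write $g_j=\sum_iv_iq_{j-i}$ with $v_0=1$. Since $D_1g_j$ is a multiple of $q_{j+1}$, we have $D_1v_i+(j-i)v_{i+1}=0$ for $0\le i\le j-2$. So $v_i=0$ for $i>0$.

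In particular $q_{m-l+1}\in J^2$, so its partial derivatives with respect to the $e_i$ and $\bar e_i$ lie in $J$. As $\partial q_j/\partial e_i=\pm h_{j-i}$, we get $\bar e_i\in J$ for $i>b-l$. Likewise $e_i\in J$ for $i>a-l$. If $l=a$, this contradicts $A^1=0$.

If $l<a$, the elementary symmetric function $\sum_{i=0}^le_{a-i}\bar e_{b-l+i}$ lies in $\mm J$. But $J$ has height $m$ and is generated by the $z_i$ and the first $m-l$ elementary symmetric functions of $x_1,\dots,x_m$. These generators are therefore minimal, a contradiction.

\medskip\noindent\textbf{Step 4: a cubic relation.}
Put $s_j=\gamma p_j$, $w=s_2-y^2$ and $\varepsilon=1/(m-1)$. Write $g_m=\sum_ju_jq_{m-j}$ in $I/JI$. Comparing coefficients in \eqref{g} gives $u_1=y$, $u_2=r$ and
\[s_2+(m-1)u_2=my^2,\qquad D_1u_2+(m-2)u_3=myu_2=s_3+(m-1)u_3.\]
Eliminating $u_3$, we obtain
\begin{equation}\label{cubic}
u_2=y^2-\varepsilon w,\qquad s_3=y^3+(2+\varepsilon)yw\qquad\text{in }\bar P.
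\end{equation}
In particular $D_1y=y^2+w$ and $D_1w=2(1+\varepsilon)yw$ in $\bar P$.

\medskip\noindent\textbf{Step 5: the case $l\ge2$.}
Write $g_{m-1}=\sum_jv_jq_{m-1-j}$. The equation for $D_1g_{m-1}$ gives $c_{m-1}=m$, $v_1=(2+\varepsilon)y$ and
\[D_1v_1+(m-2)v_2=(m-1)yv_1+mu_2.\]
The equation for $D_2g_{m-1}$ gives $cp_1=mv_1$ and $v_2=u_2+(1+\varepsilon)yv_1$. Substituting, we find that in $\bar P$
\[w=\kappa y^2,\qquad\kappa=\frac{\varepsilon(1+\varepsilon)}{2+3\varepsilon},\qquad 0<\kappa<\varepsilon\le\frac13.\]
So $\Q[y]\subset\bar P$ is stable under $D_1$, and hence equals $\bar P$. Applying $D_1$ to $w=\kappa y^2$ gives $\kappa(\varepsilon-\kappa)y^3=0$. Thus $P$ has $A$-basis $\{1,y\}$ or $\{1,y,y^2\}$. The remaining computations take place in $P$, where $\delta y=w\ne0$.

In the first case $y^2,w\in A$. Then $\delta(y^2)=2wy$ lies in $A\cap Ay=0$, so $w=0$, which is false.

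In the second case $y^3+\alpha y+\beta=0$ and $w=\kappa y^2+z'$, with $\alpha,\beta,z'\in A$. Apply $\delta$ to the cubic equation and compare the coefficients of $y^2$ and $y$. This gives $3z'=2\kappa\alpha$ and $\delta\alpha=3\kappa\beta$, so
\[\delta z'=2\kappa^2\beta=\kappa^2y^3-3\kappa yw.\]
Directly, $\delta z'=2s_3-2y^3-(4+2\kappa)yw$. Hence
\[2s_3=(2+\kappa^2)y^3+(4-\kappa)yw\qquad\text{in }P.\]
So $p_3$ is decomposable, which forces $a=2$. Moreover $b\ge3$, since for $b=2$ we would have $\dim A=2$ and $l=1$. Therefore $y^3,yw$ are independent, and $2s_3=(3\mu-\mu^2)y^3+3\mu yw$ with $\mu=1/\gamma$. Comparing coefficients yields $10\kappa^2+\kappa-2=0$. Its roots are $2/5$ and $-1/2$, a contradiction.

\medskip\noindent\textbf{Step 6: the case $l=1$.}
Now $A=\Q[z]/(z^d)$ with $d\ge2$ and $d\deg z=m$.

Suppose $a\ge3$. By \eqref{cubic} we may take $z=s_3-y^3-(2+\varepsilon)yw$. Since $A^4=0$, we have $\delta z=0$. So $D_1z-3yz$ is a linear combination of $e_4$ and $h_4$ in the ring of symmetric functions. Send every $p_j$ to an indeterminate $\nu$, so that $e_4\mapsto\binom\nu4$ and $h_4\mapsto\binom{\nu+3}4$. With $t=\gamma\nu$ we get
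\[3t(1-t)^2\bigl(1-(1+\varepsilon)t\bigr)=c'\nu(\nu^3+11\nu)+c''\nu(\nu^2+1).\]
Hence $(3+2\varepsilon)\gamma^2=1$ and $11(1+\varepsilon)\gamma^2=3+\varepsilon$. This gives $\varepsilon^2-\varepsilon-1=0$, which is impossible.

Suppose $a=2$. Then $P=\Q[x_1,x_2]^{S_2}/(h_{m-1},h_m)$, so $z^d$ is a combination of $h_m$ and $p_1h_{m-1}$. Therefore
\[f(x):=(1-x)z(x,1)^d=(\alpha+\beta x)-x^m(\beta+\alpha x)\]
for some $\alpha,\beta\in\Q$. Here $\alpha\ne0$, since otherwise $0$ is a simple root. So $z(x,1)^{d-1}$ has degree $m-m/d$. It divides $f$ and $f'$, and hence the nonzero polynomial
\[\bigl(m(\beta+\alpha x)+\alpha x\bigr)f-x(\beta+\alpha x)f'=m(\alpha+\beta x)(\beta+\alpha x)+(\alpha^2-\beta^2)x.\]
Thus $m-m/d\le2$, that is, $m=4$ and $d=2$. But then $P^2$ has basis $e_2,h_2$, with $e_2^2=h_2^2\ne0$ and $e_2h_2=0$. So no nonzero rational class in $P^2$ has square zero.
\end{proof}

\subsection{Admissible subalgebras of $R$}

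\begin{proposition}\label{list}
Let $A\ne\Q,R$ be an $\iota$-stable admissible subalgebra of $R$. Then one of the following cases holds.
\begin{enumerate}
\item $n$ is odd and $A=P$.
\item $n$ is odd, $k\le3$ and $A=\Q[p_1^j]$, where $j\mid m$ and $1<j<m$.
\item $n$ is odd, $k=2$ and $A=\Q[\xi^j]$, where $j\mid m$ and $j>1$ is odd.
\item $n$ is even, $k=2$ and $A=\Q[z]/(z^2)$, where $z\in H^{n-2}(\wt G;\Q)$ and $\iota z=-z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing Hilbert series shows that the admissible subalgebras of $\Q[x]/(x^s)$ are the $\Q[x^j]$ with $j\mid s$.

\medskip\noindent\textbf{Case $A\subset P$.}
Both eigenspaces of $\iota$ are free over $A$. If $n$ is odd, Proposition \ref{P} and the remark above give case 1 or 2.

If $n$ is even, the anti-invariant part of $R$ is $P\xi\oplus P\eta\cong P/(\bar e_b)\oplus P/(e_a)$. It is not free over $P$, so $A=\Q$ when $a\geq 2$. When $a=1$ it has a one-dimensional summand, and again $A=\Q$.

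\medskip
Now let $A\not\subset P$. In Lemma \ref{ci}, choose the $z_i,g_i,f_i$ to be eigenvectors of $\iota$. Since $\iota$ acts trivially on $I/\mm I$, the $g_i$ and $f_i$ are invariant. Let $z_1,\dots,z_\nu$ be the anti-invariant generators. The finite map $(z,f)$ sends the fixed locus of $\iota$ into a linear subspace of codimension $\nu$. So $\nu=1$ if $n$ is odd, and $\nu\in\{1,2\}$ if $n$ is even. If $\nu=1$, then $A$ is free over $A^\iota$ on $1,z_1$, so the first case applies to $A^\iota$.

\medskip\noindent\textbf{Case $n$ odd.}
If $a=1$, then $R=\Q[\xi]/(\xi^{2m})$ and we get case 3. Let $a\ge2$. We show that $A^\iota=P$, so that $A=R$.

Suppose $b=1$ and $A^\iota=\Q[p_1^j]$, with $j\mid m$ and $1<j<m$. We may take $z_1=\xi p_1^i$. If $i=0$, then $p_1^{m-1}\in A^\iota$, which is false. If $i>0$, then $Z_1^2$ is a minimal relation of degree $>m$, contrary to Lemma \ref{ci}.

Suppose $A^\iota=\Q$. Then $z_1=\xi u$ with $u\in T$, and $e_au^2$ is a minimal generator of $I$, of some degree $j\le m$. As $e_a\ne0$ in $P$, the polynomial $u$ is nonconstant. Now $\mathcal V_j$ is singular along $\mathcal V_{j-1}\cap\{u=0\}$, so $j=m$ by Lemma \ref{smooth}. On $\mathcal V_{m-1}$ the function $e_a\bar e_b=\pm q_m$ is a nonzerodivisor. Hence $\bar e_b$ is a constant multiple of $u^2$ in $P$. If $b\le a$, this is impossible because $\bar e_b$ is indecomposable. If $b>a$, it is impossible because $h_b(x,1,0,\dots,0)$ has simple roots.

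\medskip\noindent\textbf{Case $n$ even.}
Let
\[S'=T[\xi,\eta]/(q_1,\dots,q_{b-1})=\Q[e_1,\dots,e_{a-1},\xi,\eta].\]
The image of $I$ in $S'$ is generated in degrees $\ge m/2=\deg\xi\eta$. We include $q_1,\dots,q_{b-1}$ among the $f_i$. For $a\ge2$, the ring $R/(\eta)$ is the ring of the odd case with parameters $(a,b-1)$.

Suppose $\nu=1$. Then $A^\iota=\Q$ and $A=\Q[z]/(z^2)$. Since $\xi\eta$ is not a constant times a square in $S'$, we may include it among the $f_i$. If $a=1$, then $z^2$ has the degree of $q_{m-1}$, which is case 4. If $a\ge2$, then $z$ and the remaining $f_i$ form a system of parameters modulo $\eta$. So $\Q[z]/(z^2)$ is admissible in $R/(\eta)$, contrary to the odd case.

Suppose $\nu=2$. Then $z_3,\dots,z_l,f_1,\dots,f_{m-l}$ restrict to a system of parameters on $\{\xi=\eta=0\}$. So $\xi\eta$ cannot be included among the $f_i$. Hence $\xi\eta=g(z)$ in $S'$ for an invariant polynomial $g$. Restricting to $\xi=\eta=0$ shows that $g\in(Z_1,Z_2)$, and invariance gives
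\[\xi\eta=\alpha z_1^2+\beta z_1z_2+\gamma z_2^2,\qquad\alpha,\beta,\gamma\in\Q[z].\]
Assume $\deg z_1\le\deg z_2$. Anti-invariant elements of degree $<b/2$ are divisible by $\xi$, and $z_1,z_2$ are coprime in $S'$. So $\deg z_2\ge b/2$. If $\gamma\ne0$, it follows that $a=b$ and that $z_1,z_2$ span $\langle\xi,\eta\rangle$. If $\gamma=0$, we apply unique factorization to $\xi\eta=z_1(\alpha z_1+\beta z_2)$.

In both cases $\xi,\eta\in A$. For $a=1$ this gives $A=R$. For $a\ge2$, the subalgebra $A/(\eta)$ is admissible in $R/(\eta)$ and contains $\xi$. By the odd case it equals $R/(\eta)$, so $A=R$.
\end{proof}

\section{Compact fiberings of $G(k,n)$ when $k(n-k)$ is even}\label{even}

Let $F\to G\xrightarrow{\pi}B$ be a nontrivial compact fibering. By Lemma \ref{top}, it belongs to one of the cases of Proposition \ref{list}.

\subsection{Cases 2, 3 and 4}

\begin{proposition}\label{234}
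Case 2 does not occur. In case 3 we have $n=7$, and in case 4 we have $n=8$.
\end{proposition}

\begin{proof}
Let $\ell$ be an odd prime not dividing $\chi(\wt F)$. By the transfer, $H^*(\wt B;\Z_{(\ell)})$ is a direct summand of $H^*(\wt G;\Z_{(\ell)})$, so it is the intersection of this lattice with $A$. Its reduction modulo $\ell$ is stable under the Steenrod power $\mathcal P^1$.

In case 2, $\chi(\wt F)=2j$. Take $\ell\mid 2j-1$. Up to sign, $p_1$ is the Pontryagin class of a bundle of rank $2$ or $3$, so $\mathcal P^1p_1^j=\pm2j\,p_1^{j+(\ell-1)/2}$. The exponent lies strictly between $j$ and $2j\le m$, a contradiction.

In case 3, $\chi(\wt F)=j$ and $\mathcal P^1\xi^j=j\xi^{j+\ell-1}$. If $j\ge5$, a prime $\ell\mid j-2$ gives a contradiction in the same way. If $j=3$, the prime $\ell=5$ forces $\xi^7=0$, so $m=3$.

In case 4, $\pi_1B=\Z/2$. So $w_1$ comes from $B$, which is a Poincar\'e complex of dimension $n-2$. Thus $w_1^{n-1}=0$ in $H^*(G;\F_2)=\F_2[x_1,x_2]^{S_2}/(h_{n-1},h_n)$. This means $(x_1+x_2)^{n-1}=h_{n-1}$, so $n$ is a power of $2$. Suppose $m\ge8$ and take $\ell\mid m-3$. Then $\ell$ divides neither $m-1$ nor $\chi(\wt F)=m$. Since $z^2=0$, we may take $z=\xi^{m-1}\pm\eta$. The class $\mathcal P^1\eta$ is a multiple of $\xi^2\eta=0$. So $\mathcal P^1z=(m-1)\xi^{m+\ell-2}\ne0$, a contradiction.
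\end{proof}

\subsection{Twisted $K$-theory of $G(k,n)$ when $n$ is odd}\label{Kth}

Let $n=2m+1$, $L=\det U$ and $W=V\otimes L$. Then $W$ is oriented of rank $2b+1$. We also write $L$ for its complexification. Let $\mu_4$ be the group of fourth roots of unity. Let $\wh G\to G$ be the principal $B\mu_4$-bundle classified by the image of $w_2(W)$ in $H^2(G;\mu_4)$, and put
\[\mathcal K=K^0(\wh G;\Z_2),\]
where $\Z_2$ denotes the $2$-adic integers. The action of $B\mu_4$ gives a coaction of $K^0(B\mu_4;\Z_2)=\Z_2[t]/(t^4-1)$, that is, a $\Z/4$-grading of $\mathcal K$.

Over $\Z/2^m$, the quotient
\[\varphi(x)=(x-2)^m/(x+2)\]
is a monic polynomial of degree $m-1$. Let $\Sigma$ be the universal $\Z/2^m$-algebra over which $\varphi$ has a monic factor of degree $b$. It is free of rank $\binom{m-1}b$ and is generated by the coefficients of that factor. We write the factor formally as $\prod_{j=1}^b(x+v_j)$.

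We compute $\mathcal K$ with the Hodgkin spectral sequence, which Podder and Sankaran (\cite{P-S}) used for the untwisted $K$-theory of $G$.

\begin{lemma}\label{K}
The torsion subgroup of $\mathcal K$ is $\mathcal M=(1-L)\mathcal K$. There are elements $X_1,X_3,Y$ of $\mathcal K$, of degrees $1,3,1$, and a monic polynomial $\Psi(x)=\prod_{j=1}^b(x-v_j)$ with coefficients of degree $0$, with the following properties.
\begin{enumerate}
\item Modulo $\mathcal M$, we have $X_3Y=2^m$ and $\Phi\Psi=(x-2)^m$, for a monic polynomial $\Phi$ with $\Phi(-2)=\pm X_1X_3$.
\item Let $\theta:\mathcal K\to\mathcal K/\operatorname{Ann}(1-L)$ be the projection. The degree $0$ part of its target is $\Sigma$, compatibly with the notation $v_j$. The degree $1$ part is free over $\Sigma$ on $\theta(Y)$.
\item The Adams operation $\psi=\psi^5$ preserves the grading, and $\psi Y=Y\prod_jr(v_j)$, where $r(x)=x^2-x-1$.
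\end{enumerate}
\end{lemma}

\begin{proof}
We have $G=SO(n)/(O(2a)\times SO(2b+1))$ for the embedding $(g,h)\mapsto g\oplus\det(g)h$. The two factors define $U$ and $W$. Let $\Pi\subset\Spin(n)$ be the inverse image of $O(2a)$, and let $H=\Pi\times\Spin(2b+1)$. The product map $H\to\Spin(n)$ has kernel generated by $c=(-1,-1)$.

Write $\Rep$ for complex representation rings, and $u_i,v_j$ for the traces of the rotation blocks of $g,h$. Then
\[R_b:=\Rep(\Spin(2b+1))=\Z[v_1,\dots,v_b]^{S_b}[\Delta_b],\qquad\Delta_b^2=\textstyle\prod(2+v_j).\]
Similarly $\Rep(\Spin(n))=\Z[c_1,\dots,c_{m-1},\Delta]$, where the $c_i$ are the elementary symmetric functions of the $m$ traces.

An irreducible representation of $\Pi$ is either induced from $\Spin(2a)$, or is one of a pair $\rho,\rho\otimes L$ that factor through $O(2a)$. The ring $\Rep(O(2a))$ is generated by exterior powers (\cite{Min}). So restricting characters to the two components of $\Pi$ gives surjections of $\Rep(\Pi)$ onto
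\[R^+=\Z[u_1,\dots,u_a]^{S_a}[\Delta_a]\qquad\text{and}\qquad R^-=\Z[u_1,\dots,u_{a-1}]^{S_{a-1}}.\]
Here $\Delta_a$ is induced from a half-spin representation, and $\Delta_a^2=\prod(2+u_i)$ in $R^+$. The kernel of the first surjection is $(1-L)\Rep(\Pi)\cong R^-$.

The polynomial ring $R^+\otimes R_b$ is finite, and hence flat, over $\Rep(\Spin(n))$, with $\Delta\mapsto\Delta_a\Delta_b$. On the other component the $m$ traces are $u_1,\dots,u_{a-1},-2,-v_1,\dots,-v_b$. So $\Delta$ maps to zero in $R^-\otimes R_b$, and this ring is free over $\Z[c_1,\dots,c_{m-1}]$. Since $\Delta$ has rank $2^m\ne0$, neither ring has higher Tor with $\Z$ over $\Rep(\Spin(n))$.

We apply the K\"unneth spectral sequence (\cite{Hod,McL}) for the simply connected group $\Spin(n)\times\Spin(2b+1)$ and its subgroups $H$ and $1\times\Spin(2b+1)$. Here $H$ is embedded by the product map and the second projection. It gives
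\[K^*_H(\Spin(n))=\Lambda:=\Rep(H)\otimes_{\Rep(\Spin(n))}\Z.\]
By the above, $\Lambda/(1-L)$ is torsion free and satisfies
\[\textstyle\prod(x-u_i)\prod(x-v_j)=(x-2)^m,\qquad\Delta_a\Delta_b=2^m.\]
The ring $\Lambda/\operatorname{Ann}(1-L)$ is the quotient of $R^-\otimes R_b$ by the relations
\[2^m=0,\qquad(x+2)\textstyle\prod_{i<a}(x-u_i)\prod(x+v_j)=(x-2)^m.\]
(The equality of the constant terms follows from the other relations on putting $x=-2$.) So this ring is $\Sigma\oplus\Sigma\Delta_b$.

The space $\wh G$ is the Borel construction of $\Spin(n)$ for the group $(H\times\mu_4)/\langle(c,-1)\rangle$. The equivariant $K$-ring is the subring of $\Lambda[t]/(t^4-1)$ spanned by the $\lambda t^i$ for which $c$ acts on $\lambda$ by $(-1)^i$. All isotropy groups equal the $2$-group $\mu_4$, so the augmentation ideal acts nilpotently modulo $2$. By the completion theorem (\cite{A-S}), $\mathcal K$ is this subring tensored with $\Z_2$.

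Put $X_i=\Delta_at^i$ and $Y=\Delta_bt$. This gives the description of $\mathcal M$ and properties 1 and 2. Property 3 follows from $(s^5+s^{-5})/(s+s^{-1})=r(s^2+s^{-2})$.
\end{proof}

\subsection{Case 1}

In this case $B$ is simply connected and $\pi_1F=\Z/2$. Also $H^*(\wt F;\Q)=\Q\oplus\Q\xi$, so $F$ is rationally acyclic and $\chi(F)=1$.

\begin{lemma}\label{split}
If $m\ge3$, there is a graded $\psi$-stable subring $\mathcal A\subset\mathcal K$ with $\mathcal K=\mathcal A\oplus\mathcal M$.
\end{lemma}

\begin{proof}
Choose a linear plane $\C P^2$ in the Grassmannian of complex $a$-planes in $\C^m$, and map it to $G$. On it, $U$ is stably equivalent to plus or minus the Hopf bundle. The integral class $\pi^*\tau p_1(U)-p_1(U)$ is torsion, so $\pi^*\tau p_1(U)$ generates $H^4(\C P^2;\Z)$. Its reduction modulo $2$ is
\[\pi^*\tau\,Sq^2w_2(U)=(\pi^*\tau w_2(U))^2.\]
So $\pi^*\tau w_2(U)$ is nonzero on $\C P^2$, and hence equals $w_2(W)$ or $w_2(W)+w_1^2$. The class $w_1^2=Sq^1w_1$ maps to zero in $H^2(G;\mu_4)$. Therefore $\wh G$ is the pull-back of a principal $B\mu_4$-bundle $\wh B\to B$, and we get a fibration $F\to\wh G\to\wh B$.

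Let $\mathcal A$ be the image of the local ring $K^0(\wh B;\Z_2)$. It is graded and $\psi$-stable by naturality. Since $\tau(1)$ is a unit, the transfer gives a decomposition $\mathcal K=\mathcal A\oplus\mathcal C$ of $\mathcal A$-modules. Since $F$ is rationally acyclic, induction over the finitely many cells of $B$ shows that $\mathcal C\otimes\Q=0$. So $\mathcal C\subset\mathcal M$.

It follows that
\[\mathcal M=(1-L)\mathcal A+(1-L)\mathcal M=(1-L)\mathcal A+2\mathcal M.\]
Thus $\mathcal M$ is a cyclic module over the local ring $\mathcal A$, and is indecomposable. But $\mathcal M=(\mathcal A\cap\mathcal M)\oplus\mathcal C$. Elements of $\mathcal A$ restrict to constants on $F$, whereas $c_1(L|_F)$ has order $2$. So $\mathcal C\ne0$, and hence $\mathcal C=\mathcal M$.
\end{proof}

\begin{proposition}\label{one}
In case 1 we have $n=7$.
\end{proposition}

\begin{proof}
If $n=5$, Poincar\'e duality gives $\wt F\simeq S^2$ and $B\simeq S^4$. Then $H^*(G;\F_2)$ would have dimension at most $3\cdot2$, whereas its dimension is $10$.

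Let $m\ge3$. Let $\alpha$ be the projection $\mathcal K\to\mathcal A$ of Lemma \ref{split} followed by $\theta$. It is a graded ring homomorphism that kills $\mathcal M$ and commutes with $\psi$. Since $\theta(1-L)=2$, we have $\alpha\equiv\theta$ modulo $2$. In particular
\[\alpha(Y)=u\,\theta(Y)\qquad\text{for a unit }u\in\Sigma.\]
Now $\alpha(X_3)\alpha(Y)=2^m=0$, and $\alpha(X_1)$ is a multiple of $\alpha(Y)$. So $\alpha(X_1X_3)=0$, that is, $x+2$ divides $\alpha(\Phi)$. Consequently $\alpha(\Psi)$ divides $\varphi$.

By the universal property, there is an endomorphism $\beta$ of $\Sigma$ with
\[\beta\Bigl(\prod(x+v_j)\Bigr)=\alpha(\Psi).\]
As $\alpha(\Psi)\equiv\prod(x+v_j)$ modulo $2$, the map $\beta$ is the identity modulo $2$. So it is an automorphism. The equation $\psi\alpha(Y)=\alpha(\psi Y)$ now reads
\[\psi(u)\prod r(v_j)=u\,\beta\Bigl(\prod r(-v_j)\Bigr)\qquad\text{in }\Sigma.\]
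The operation $\psi$ is an automorphism of $K^0(G;\Z_2)$, which is the degree $0$ part of $\mathcal K$. Hence it is an automorphism of $\Sigma$. The norm $\Nm:\Sigma\to\Z/2^m$ is invariant under automorphisms, so
\begin{equation}\label{norm}
\Nm\prod r(v_j)=\Nm\prod r(-v_j).
\end{equation}

Put $d=\binom{m-2}{b-1}$. For any polynomial $f$ we have $\Nm\prod f(-v_j)=\operatorname{Res}(\varphi,f)^d$. This is a universal identity, which holds because each root of a generic polynomial of degree $m-1$ lies in exactly $d$ sets of $b$ roots. If $f$ is monic quadratic and $f(-2)$ is odd, then $\operatorname{Res}(\varphi,f)=f(2)^m/f(-2)$. Since $r(2)=1$ and $r(-2)=5$, equation \eqref{norm} becomes $5^{md}\equiv5^{-d}\pmod{2^m}$. The order of $5$ modulo $2^m$ is $2^{m-2}$, so
\[2^{m-2}\ \Big|\ (m+1)\binom{m-2}{b-1}.\]

For $m=4,5,6,7$, the exponent of $2$ on the right is at most $1,1,2,4$ respectively, which is too small. In general, the largest power of $2$ dividing $d$ is at most $m-2$, and $(m+1)(m-2)<2^{m-2}$ for $m\ge8$. Hence $m=3$.
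\end{proof}

Propositions \ref{234} and \ref{one} prove the ``if'' part of Theorem \ref{main}.

\section{Compact fiberings of $G(k,n)$ in the remaining cases}\label{ex}

\subsection{The classical fiberings}

If $k$ and $n-k$ are odd, identify $\R^n$ with $\C^{n/2}$. A subspace of odd real dimension is not preserved by any nonreal scalar. So $S^1/\{\pm1\}$ acts freely on $G(k,n)$, and the quotient map is a nontrivial compact fibering.

For a $2$-plane in the quaternions or the octonions, with orthonormal basis $u,v$, take the line spanned by the imaginary element $v\bar u$ (see for example \cite{BFV}). This defines maps $G(2,4)\to\R P^2$ and $G(2,8)\to\R P^6$, and by restriction a map $G(2,7)\to\R P^6$. They are equivariant for the transitive actions of $SO(4)$, $\Spin(7)$ and $G_2$. So they are bundles, with fibres $S^2$, $\C P^3$ and $\C P^2$.

It remains to treat $G(3,7)$.

\subsection{The fibering of $G(3,7)$}

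\begin{proof}[Proof of Theorem \ref{exotic}]
Let $G=G(3,7)$, and let $B=G_2/SO(4)\subset G$ be the set of associative planes. We first recall the $G_2$-orbits (see \cite{H-L,A-K}).

Write $\R^7=\R\oplus\C^3$, so that $SU(3)\subset G_2$, and let $\phi$ be the associative $3$-form. The orbits on $G$ are the level sets of $|\phi|$. For $|c|<1$, the group $G_2$ acts simply transitively on the orthonormal triples with $\phi=c$. On the plane $E_\vartheta=e^{i\vartheta}\R^3$, $0\le\vartheta\le\pi/6$, we have $|\phi|=\cos3\vartheta$.

Let $H=SO(3)\subset SU(3)$. Let $\sigma\in G_2$ act by $-1$ on $\R$ and by conjugation on $\C^3$, and let $\zeta=e^{-2\pi i/3}\in SU(3)$. The group $\Gamma=\langle\sigma,\zeta\rangle\cong S_3$ centralizes $H$ and acts freely on the right on $N=G_2/H$. The stabilizer of $E_\vartheta$ is $SO(4)\ni\sigma$ for $\vartheta=0$, is $H$ for $0<\vartheta<\pi/6$, and is $H\times\langle\zeta\sigma\rangle$ for $\vartheta=\pi/6$. So $G$ is the double mapping cylinder of
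\[B\longleftarrow N\longrightarrow N/\langle\zeta\sigma\rangle,\]
and the left map factors through $N/\langle\sigma\rangle$.

\medskip\noindent\textbf{The retraction.}
The space $N$ is an $SU(3)/SO(3)$-bundle over $S^6$, so its mod $2$ Betti numbers are at most $1$. Hence $\zeta$ acts trivially on $H^*(N;\F_2)$, and $N\to N/\langle\zeta\rangle$ is a mod $2$ homology equivalence. Dividing by $\sigma$, we see that $N/\langle\sigma\rangle\to N/\Gamma$ is a $\Z_{(2)}$-homology equivalence.

Therefore the map from $N$ to the localization $B_{(2)}$ factors up to homotopy through $N/\Gamma$, and so through $N/\langle\zeta\sigma\rangle$. Thus $B\to B_{(2)}$ extends over $G$.

The oriented frame bundle of the tautological $3$-plane bundle on $B$ is the Stiefel manifold $V_{7,2}$, which is a $\Z[1/2]$-homology $11$-sphere. The Gysin sequence of $V_{7,2}\to B\to BSO(3)$ gives $H^*(B;\Z[1/2])=\Z[1/2][p_1]/(p_1^3)$. So $B\subset G$ is a $\Z[1/2]$-homology equivalence. The homotopy groups of the fibre of $B\to B_{(2)}$ are odd torsion groups. Hence there is no obstruction to lifting $G\to B_{(2)}$ to a retraction $\pi:G\to B$.

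\medskip\noindent\textbf{The fibre.}
Let $F$ be the homotopy fibre of $\pi$. Since $\pi$ has a section, $\pi_1F=\Z/2$. As $V_{7,2}$ is $4$-connected, Poincar\'e duality shows that $H^*(B;\F_2)$ has dimension $7$.

Let $w_i$ be the Stiefel--Whitney classes of the tautological $3$-plane bundle on $G$. The image of $\pi^*$ contains a class $w_2+cw_1^2$, and its Bockstein $w_3+w_1w_2$. Modulo these two classes, the total Stiefel--Whitney class is $1+w_1$ or $(1+w_1)^3$. In both cases the relation $\bar w_5=0$ becomes $w_1^5=0$. So $1,w_1,\dots,w_1^4$ generate $H^*(G;\F_2)$ over $H^*(B;\F_2)$. They form a basis, because $\dim H^*(G;\F_2)=35$.

By the Eilenberg--Moore spectral sequence, $H^*(F;\F_2)=\F_2[w_1]/(w_1^5)$. For odd $\ell$, the ring $H^*(\wt G;\F_\ell)$ is free over $H^*(B;\F_\ell)$ on $1,\xi$. It follows that $\wt F\simeq S^4$, and that its covering involution has degree $-1$.

Since $\wt F$ is $3$-connected, there is a map $\R P^4\to F$ that is an isomorphism on $\pi_1$. It is an isomorphism on mod $2$ cohomology, so its lift $S^4\to\wt F$ has odd degree. Changing the map on the top cell changes this degree by an arbitrary even integer. So we can make the degree equal to $1$, and then the map is a homotopy equivalence.
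\end{proof}

This also completes the proof of Theorem \ref{main}.

\end{document}
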